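\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\al{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\ph{\varphi}
\def\pa{\partial}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\bR{\overline{\mathcal R}}
\def\fa{{\mathfrak a}}
\def\Fr{{\mathsf F}}
\def\dR{{\mathrm{dR}}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\av#1{\left\langle#1\right\rangle}

\begin{document}
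\title[Multisums and subgroup numbers modulo prime powers]
{Hypergeometric multisums and subgroup numbers modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every integer sequence given by a hypergeometric multisum
with rational parameters is $p$-automatic modulo every power of every
prime~$p$. No prime is excluded, and the generating function may
diverge. The same holds for every integer series which is algebraic
over the ring generated by such generating functions and by diagonals
of rational functions. For the subgroup numbers of an arbitrary
finitely generated virtually free group we prove more: for each~$p$
there is one basic series in which their generating function is a
polynomial modulo all powers of~$p$. For Hecke groups, an explicit form
of this result confirms a conjecture of Kauers, Krattenthaler and
M\"uller [{\it Electron.\ J. Combin.} {\bf 18}(2) (2012), P37].
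\end{abstract}
\maketitle

\section{Introduction}

The Motzkin numbers
$$
M_n=\sum_{0\le 2j\le n}\frac{n!}{j!\,(j+1)!\,(n-2j)!}
$$
are a typical example of a {\it multisum}. By this we mean a sequence
of the form
\begin{equation}\label{eq:multi}
a_n=\sum_{j_1,\dots,j_d}c_0^nc_1^{j_1}\cdots c_d^{j_d}
\prod_{i}(\al_i)_{\ell_i(n,j_1,\dots,j_d)}^{\ep_i}.
\end{equation}
Here, $(\al)_m=\al(\al+1)\cdots(\al+m-1)$, the $c_i$ are non-zero
rational numbers, the $\al_i$ are positive rational numbers,
$\ep_i=\pm1$, and the $\ell_i$ are affine forms with integer
coefficients. The vector $(n,j_1,\dots,j_d)$ runs through the lattice
points of a rational polyhedron on which $n$ and all $\ell_i$ are
non-negative, and there are finitely many such points for each~$n$.
Linear combinations of these sequences are, in essence, the proper
hypergeometric multisums of Wilf and Zeilberger \cite{WZ} with
rational parameters.

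Congruences for such sequences were first found one at a time; see
Deutsch and Sagan \cite{DS} and Eu, Liu and Yeh \cite{ELY} for the
Motzkin numbers. There are now two general approaches.

The first uses automata. A sequence is {\it $p$-automatic} if a finite
automaton computes its $n$-th term from the base-$p$ digits of~$n$.
Extending work of Furstenberg \cite{Fu}, Christol \cite{Ch1} and Denef
and Lipshitz \cite{DL} showed that algebraic series with integer
coefficients are $p$-automatic modulo~$p^k$. The same is true of the
diagonal of a quotient of integer polynomials, provided that $p$ does
not divide the constant term of the denominator. Rowland and Yassawi
\cite{RY,RY2} turned this into an algorithm. More generally, by a
theorem of Christol, integral solutions of a linear differential
equation with a strong Frobenius structure are algebraic modulo~$p$;
see Vargas-Montoya \cite{VM}. This covers Picard--Fuchs equations and
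the series ${}_nF_{n-1}$ with rational parameters (cf.\ \cite{CFV}),
in each case for all but finitely many primes. These results do not
apply when $p$ is a prime of bad reduction, so that the integrality of
the sum is due to cancellation. Nor do they apply to an integral
quotient of two divergent series with unbounded $p$-adic denominators.

The second approach is the generating function method of Kauers,
Krattenthaler and M\"uller \cite{KKM,KMp}. Let us say that
$F(z)\in\Z[[z]]$ {\it admits a basic series at~$p$} if there are a
series $\Theta(z)$ whose coefficients form a $p$-automatic sequence in
$\{0,1,\dots,p-1\}$, and a polynomial $D(z)\in\Z[z]$ with lowest
coefficient~$1$, such that, for every~$k$, the series $F(z)$ is
congruent modulo~$p^k$ to a polynomial in $\Theta(z)$ with coefficients
in $\Z[z,1/D(z)]$. Krattenthaler and M\"uller \cite{KM} showed that the
Motzkin numbers admit a basic series at~$2$, and deduced a formula for
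$M_n$ modulo~$8$.

The method was originally designed for the number $s_n(\Ga)$ of
subgroups of index~$n$ in a virtually free group~$\Ga$, whose
generating function is in general a quotient of the kind just
mentioned. Stothers \cite{St} had determined the parity of
$s_n(PSL_2(\Z))$. In \cite{KKM}, basic series at~$2$ were found for
$PSL_2(\Z)$ and for the Hecke group $C_2*C_5$. The analogous result for
$C_2*C_q$, with $q$ any Fermat prime, was conjectured, and $SL_2(\Z)$
was treated up to the modulus~$16$. The numbers of {\it free} subgroups
are the subject of \cite{KMf1,KMf2}. For the numbers $s_n(\Ga)$
themselves, we know of no earlier result that covers all virtually free
groups and all prime powers.

The purpose of this paper is to remove these restrictions. Our first
main result, Theorem~\ref{thm:main}, says that {\it every
integer-valued multisum is $p$-automatic modulo every prime
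power~$p^k$}. The same holds for every diagonal with integer
coefficients, and indeed for every integer series which is algebraic
over the ring generated by all these generating functions. Only the
final series has to be integral. Proposition~\ref{prop:sharp} shows
that the rationality of the parameters cannot be dropped. Christol's
conjecture \cite{Ch2} predicts that every D-finite integer series with
positive radius of convergence is a diagonal. We do not prove that
conjecture, and we leave the automaticity of such series open.

Our second main result, Theorem~\ref{thm:groups}, says that {\it the
subgroup numbers of every finitely generated virtually free group admit
a basic series at every prime}. The proof produces the basic series
from an explicit system of polynomial equations. In
Theorem~\ref{thm:Hecke} we solve this system for Hecke groups and their
lifts. This gives the representation conjectured in \cite{KKM}, and it
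settles the case of $SL_2(\Z)$ for all powers of~$2$.

\medskip
The paper is arranged as follows. Section~\ref{sec:fields} introduces
the $p$-adic rings in which we work. In Section~\ref{sec:periods}, we
write multisums as formal exponential integrals.
Section~\ref{sec:proj} shows that, $p$-adically, the differential
equation of such an integral is a factor of the Picard--Fuchs equation
of a smooth projective variety. The reduction of this variety may be
arbitrarily bad. In Section~\ref{sec:Frob}, the $p$-adic monodromy
theorem nevertheless supplies a Frobenius structure over a finite
extension, and Theorem~\ref{thm:main} follows in
Section~\ref{sec:main}. This proof gives no bound on the size of the
automata. Sections~\ref{sec:method} and~\ref{sec:groups}, which prove
Theorem~\ref{thm:groups}, are elementary and constructive, and they
depend only on Section~\ref{sec:fields}. The last section treats Hecke
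groups, and shows that the uniqueness hypothesis of
\cite[Sec.~3]{KM} always implies the existence of a basic series.

\section{Algebraic elements and basic series}
\label{sec:fields}

We fix a prime~$p$. Let $\cE$ be the field of series
$\sum_{n\in\Z}a_nz^n$ with bounded coefficients $a_n\in\Q_p$ which tend
to~$0$ as $n\to-\infty$. It is complete for the norm $\max_n|a_n|_p$.
Its valuation ring $\cO$ satisfies $\cO/p^k\cO=(\Z/p^k\Z)((z))$, and a
bar denotes reduction modulo~$p$. Let $E$ be the closure of $\Q(z)$
in~$\cE$. Its residue field is $\F_p(z)$. The derivation $f'=df/dz$ is
continuous on both fields. We recall that $\F_p((z))$ is separable over
$\F_p(z)$.

We call a closed subfield $B$ of $\cE$ {\it residually algebraic} if it
contains $E$ and its residue field is algebraic over $\F_p(z)$. The
following lemma belongs to Christol's theory of algebraic elements
\cite{Ch1}.

\begin{lemma}\label{lem:approx}
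If $f\in\Z_p[[z]]$ lies in a residually algebraic field $B$, then, for
each~$k$, there is a series $G\in\Z[[z]]$, algebraic over $\Q(z)$, with
$f=G$ modulo~$p^k$.
\end{lemma}

\begin{proof}
The series $\bar f$ is a simple root of some $A(z,t)\in\F_p[z,t]$. Let
$v$ be the order of $(\pa_tA)(z,\bar f)$ at $z=0$, and write
$\bar f=T+z^{v+1}\eta$, where $T$ is a polynomial and $\eta(0)=0$. Then
$\eta$ is a root of the polynomial $z^{-2v-1}A(z,T+z^{v+1}t)$, whose
$t$-derivative at $(0,0)$ is non-zero. After scaling, we lift this
polynomial to $\Z[z,t]$ so that its constant term is~$0$ and the
coefficient of $z^0t^1$ is~$1$. The lift has a root
$\tilde\eta\in z\Z[[z]]$. This is its only root in $\cO$ reducing
to~$\eta$, so Hensel's lemma shows that $\tilde\eta\in B$. Hence there
is an algebraic series $G_0\in\Z[[z]]\cap B$ with $f=G_0$ modulo~$p$.
Now we repeat the argument with $(f-G_0)/p$.
\end{proof}

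Next, let $\theta\in\F_p[[z]]$ be algebraic over $\F_p(z)$, and let
$D\in z\Z[z]$ have lowest coefficient~$1$. We call $(\theta,D)$ {\it
admissible} if the minimal polynomial of $\theta$ has its coefficients
in $\F_p[z,1/D]$ and its discriminant is a unit there. In that case
$\bR=\F_p[z,1/D,\theta]$ is integrally closed. Given $\theta$, every
finite subset of $\F_p(z,\theta)$ lies in $\bR$ for a suitable~$D$. We
lift the minimal polynomial to a monic polynomial $A$ over
$\Z[z,1/D]$, and we let $\Theta_0\in\cO$ be the root of $A$ reducing
to~$\theta$. We denote the closure of $\Z[z,1/D,\Theta_0]$ in $\cO$ by
$\cR=\cR(\theta,D)$.

\begin{lemma}\label{lem:R}
Let $(\theta,D)$ be admissible.
\begin{enumerate}
\item We have $\cR\cap p\cO=p\cR$ and $\cR/p\cR=\bR$, and $\cR$ is
stable under $d/dz$.
\item Let $\Theta\in\Z[[z]]$ be any lift of $\theta$. Modulo any~$p^k$,
each element of $\cR$ is a polynomial in $\Theta$ over $\Z[z,1/D]$. In
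particular, each series in $\cR\cap\Z[[z]]$ admits a basic series
at~$p$.
\item If $f\in\cO$ and $f(z^p)\in\cR$, then $f\in\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The powers $\Theta_0^i$ with $i<\deg A$ have linearly independent
reductions. They therefore form an orthonormal basis of $\cR$ over the
closure of $\Z[z,1/D]$, which gives the first two claims. For the
third, we differentiate $A(\Theta_0)=0$ and use that
$(\pa_tA)(\Theta_0)$ is a unit of~$\cR$.

(2) In the closure of $\Z[z,1/D,\Theta]$, an element whose reduction is
a unit of $\bR$ can be inverted by a geometric series. Newton's
iteration for $A$, started at $\Theta$, therefore stays in this
closure, and it converges to~$\Theta_0$. For the last claim we take the
lift with coefficients in $\{0,\dots,p-1\}$, which is $p$-automatic by
Christol's theorem.

(3) The substitution $\sigma\colon z\mapsto z^p$ lifts the $p$-th power
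map. It preserves $\cR$, since $\sigma D$ is a unit of $\cR$ and
$\sigma\Theta_0$ is obtained from $\Theta_0^p$ by Newton's iteration.
If $\sigma f\in\cR$, then $\bar f^p\in\bR$. By separability,
$\bar f\in\F_p(z,\theta)$, and hence $\bar f\in\bR$. We subtract from
$f$ a lift of $\bar f$ in $\cR$, divide by~$p$, and iterate.
\end{proof}

\section{Multisums as periods}
\label{sec:periods}

A {\it differential module} over a differential field is a
finite-dimensional vector space with an additive map $\nabla$ such that
$\nabla(fx)=f'x+f\nabla x$. A linear map commuting with $\nabla$ is
{\it horizontal}. A subscript denotes extension of scalars.

Let $R=\Q(z)[y_1,\dots,y_s,1/Q]$, where $s\ge1$ and $Q$ is a non-zero
polynomial, and let $W\in R$. Writing $\pa_i=\pa/\pa y_i$, we put
\begin{equation}\label{eq:N}
N(R,W)=R\Big/\sum_{i=1}^s(\pa_i+\pa_iW)R,\qquad
\nabla[g]=[\pa_zg+g\,\pa_zW].
\end{equation}
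Here, $\pa_iW$ acts by multiplication, and $[g]$ is the class of~$g$.
One should think of $[g]$ as $\int ge^W\,dy$. We use the following
results of Bernstein (see \cite[Ch.~1]{Bj}). Modules of the form $Re^W$
are holonomic over the Weyl algebra. The cokernel of $\pa_i$ on a
holonomic module is holonomic in the remaining variables. Holonomic
modules are finitely generated, and in one variable each of their
elements is annihilated by a non-zero operator. In particular, $N(R,W)$
has finite dimension over $\Q(z)$.

A {\it period series} is an element in the image of a horizontal
$\Q(z)$-linear map $\la\colon N(R,W)\to\Q((z))$. Let $\cP$ be the
$\Q(z)$-linear span of all period series. It is a ring, since
$\la_1\otimes\la_2$ is horizontal on $N(R_1\otimes R_2,W_1+W_2)$. The
next lemma is a formal version of the integrals of Euler and Hankel for
the gamma function.

\begin{lemma}\label{lem:period}
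The ring $\cP$ contains the generating functions of all multisums, and
the diagonals of all rational power series over~$\Q$.
\end{lemma}

\begin{proof}
By \cite{ES}, the lattice points of a rational polyhedron form a finite
disjoint union of sets $v_0+\N v_1+\dots+\N v_r$ with linearly
independent $v_1,\dots,v_r$. Since
$(\al)_{a+b}=(\al)_a(\al+a)_b$, it suffices to consider
$$
H=\sum_{m\in\N^r}\ \prod_{j=1}^r(c_jz^{b_j})^{m_j}
\prod_i(\al_i)^{\ep_i}_{\ell_{i1}m_1+\dots+\ell_{ir}m_r}.
$$
We have $\ell_{ij}\ge0$ because $\ell_i$ is non-negative on the
polyhedron, and $b_j\ge1$ because the sums \eqref{eq:multi} are finite.
We may assume that the product over $i$ is not empty.

For each pair $(\al,\ep)$ we construct a ring, a polynomial $W$, a
$\Q$-valued linear form $I$ vanishing on the images of the operators
$\pa+\pa W$, and monomials $g$ and $\mu$ such that
$I(g\mu^n)=(\al)_n^\ep$ for $n\ge0$. Let $e$ be the denominator
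of~$\al$.

\smallskip
(a) If $\ep=1$ and $\al\notin\Z$, we take $\Q[y^{\pm1}]$ and $W=-y^e$.
We put $I(y^{m-1})=\Ga(m/e)/\Ga(\al)$ if $m/e\in\al+\Z$, and
$I(y^{m-1})=0$ otherwise. Here $g=y^{e\al-1}$ and $\mu=y^e$.

(b) If $\ep=1$ and $\al\in\Z$, we take $\Q[x,y]$ and $W=-xy$. We put
$I(x^ay^b)=a!/(\al-1)!$ if $a=b$, and $I(x^ay^b)=0$ otherwise. Here
$g=(xy)^{\al-1}$ and $\mu=xy$.

(c) If $\ep=-1$, we take $\Q[y^{\pm1}]$ and $W=y^e$. We put
$I(y^{-m-1})=\Ga(\al)/\Ga(m/e+1)$ if $m/e\in\al+\Z$, and
$I(y^{-m-1})=0$ otherwise. Here $g=y^{e-e\al-1}$ and $\mu=y^{-e}$.

\smallskip
In each case the required vanishing is the functional equation of the
gamma function. Let $R_0$ and $I$ be the tensor products over all~$i$
of these rings and forms, and let $W=\sum_iW_i$. We obtain $R$ from
$R_0\otimes\Q(z)$ by inverting the elements
$f_j=1-c_jz^{b_j}\prod_i\mu_i^{\ell_{ij}}$. Then $R\subset R_0((z))$,
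and coefficientwise application of $I$ defines a horizontal map $\la$
on $N(R,W)$. We have $H=\la\big[\prod_ig_i/\prod_jf_j\big]$.

Finally, let $f$ be a rational power series in $x_0,\dots,x_s$. We use
the coordinates $z=x_0\cdots x_s$ and $y_i=x_i$ for $i\ge1$, and we
invert the $y_i$ and the denominator of~$f$. The resulting ring $R$
lies in $\Q[[x_0,\dots,x_s]][1/z]$. Let $W=0$, and let $\la$ extract
the coefficient of $(y_1\cdots y_s)^{-1}$. The diagonal of $f$ is
$\la[f/(y_1\cdots y_s)]$.
\end{proof}

\section{Reduction to projective varieties}
\label{sec:proj}

Over $\Q(z)$, the module $N=N(R,W)$ may have irregular singularities.
We show here that over~$E$ it is a quotient of an ordinary
Gauss--Manin module. The idea is to replace $e^W$ by
$(1+p^mW)^{1/p^m}$. In the $p$-adic topology, this classical limit
process may be stopped at a finite value of~$m$. We fix a basis of $N$,
and we write $\|\cdot\|$ for the corresponding maximum norm on~$N_E$.

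\begin{lemma}\label{lem:growth}
For each $V\in R$ there is a constant $C\ge1$ such that, for all
$g\in R$, we have $\|[V^jg]\|=O(C^j)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
With a new variable $\tau$, let
$$
\cM=R[\tau]e^{W+\tau V}\Big/\sum_i\pa_i\big(R[\tau]e^{W+\tau V}\big).
$$
This module is holonomic over $\Q(z)[\tau]\langle\pa_\tau\rangle$, and
$\cM/\tau\cM=N$. For $x\in\cM$, let $\mu_j(x)\in N$ be the class of
$\pa_\tau^jx$. Then $\mu_j(ge^{W+\tau V})=[V^jg]$, and
\begin{equation}\label{eq:mu}
\mu_j(\tau^a\pa_\tau^bx)=j(j-1)\cdots(j-a+1)\,\mu_{j-a+b}(x).
\end{equation}
Thus the elements $x$ with $\|\mu_j(x)\|=O(C^j)$ form a submodule.
As $\cM$ is finitely generated, it suffices to find $C$ for each
individual~$x$.

Applying \eqref{eq:mu} to a non-zero operator annihilating $x$, we
obtain a recurrence $\sum_{i=0}^rb_i(j)\mu_{j+i}(x)=0$ for large~$j$,
with $b_i\in\Z[z][j]$ and $b_r\ne0$. Let $b\in\Z[j]$ be a non-zero
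coefficient of a power of $z$ in~$b_r$. For $j\ge j_0$ we get
$$
\|\mu_{j+r}(x)\|\le|b(j)|_p^{-1}\max_{0\le i<r}\|\mu_{j+i}(x)\|.
$$
It remains to see that $\sum_{j=j_0}^Jv_p(b(j))=O(J)$. Let $\rho$ be a
root of~$b$. Since $b(j)$ is a non-zero integer of size $J^{O(1)}$, we
have $v_p(j-\rho)=O(\log J)$. For each integer $e\ge0$, at most
$J/p^e+1$ of the values of $j$ satisfy $v_p(j-\rho)\ge e$. Summation
over $e$ and over the roots gives the claim.
\end{proof}

Given $m$, let $R_m=R[1/(1+p^mW)]$ and $v=(1+p^mW)^{1/p^m}$. We put
$$
N_m(R,W)=R_mv\Big/\sum_i\pa_i(R_mv),
$$
with $\nabla$ induced by~$\pa_z$.

\begin{lemma}\label{lem:perturb}
Let $V\in R$. For all large $m$, there are horizontal surjections
$$
N(R,W+p^mV)_E\to N(R,W)_E\quad\text{and}\quad
N_m(R,W)_E\to N(R,W)_E.
$$
\end{lemma}

\begin{proof}
For the second map we take $V=W$. Let $C$ be as in
Lemma~\ref{lem:growth}, and let $\cT$ be the Banach algebra of series
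$f=\sum_{j\ge0}f_jw^j$ over $\Q_p$ with $|f_j|_pC^j\to0$. We form
$\widetilde R=\cT\otimes_{\Q[w]}R$, where $w$ acts on $R$ as~$V$. Each
$\pa\in\{\pa_1,\dots,\pa_s,\pa_z\}$ extends to $\widetilde R$ by
$$
\pa(f\otimes g)=f\otimes\pa g+\frac{df}{dw}\otimes g\,\pa V.
$$
By Lemma~\ref{lem:growth}, the formula
$\beta(f\otimes g)=\sum_jf_j[V^jg]$ defines a map
$\beta\colon\widetilde R\to N_E$ which is continuous in~$f$. It
satisfies
\begin{equation}\label{eq:beta}
\beta\circ(\pa_i+\pa_iW)=0,\qquad
\beta\circ(\pa_z+\pa_zW)=\nabla\circ\beta.
\end{equation}
Indeed, this is \eqref{eq:N} if $f$ is a polynomial, and it follows by
continuity in general.

In the first case we put $h=\exp(p^mw)$, and in the second case we put
$$
h=(1+p^mw)^{1/p^m}e^{-w}
=\exp\bigg(\sum_{i\ge2}\frac{(-1)^{i-1}p^{m(i-1)}w^i}{i}\bigg).
$$
For large $m$, both $h$ and $1+p^mw$ are units of $\cT$, and $h\to1$ as
$m\to\infty$. In the second case, $R_m$ therefore maps to
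$\widetilde R$. The operator $h^{-1}\circ(\pa+\pa W)\circ h$ equals
$\pa+\pa(W+p^mV)$ in the first case, and it equals
$$
\pa+\frac{\pa W}{1+p^mW}=v^{-1}\circ\pa\circ v
$$
in the second. By \eqref{eq:beta}, the assignments
$[g]\mapsto\beta(hg)$ and $[gv]\mapsto\beta(hg)$ thus define horizontal
maps as in the statement. If $[g_1],\dots,[g_r]$ is a basis of $N$,
then $\beta(hg_i)\to[g_i]$ as $m\to\infty$. So these elements form a
basis of $N_E$ for large~$m$.
\end{proof}

\begin{proposition}\label{prop:proj}
There is a smooth projective variety $X$ over $\Q(z)$ such that
$N(R,W)_E$ is a quotient of the differential module
$H^s_\dR(X/\Q(z))_E$, equipped with the Gauss--Manin connection.
\end{proposition}

\begin{proof}
Let $U=\Spec R$. We take a projective closure of $U$ and resolve it by
blow-ups with centres at infinity. By Hironaka's theorem, this gives a
smooth projective variety $\overline U$ in which the boundary of $U$
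has simple normal crossings. The boundary is the support of an
effective ample divisor, namely a large multiple of the hyperplane at
infinity minus an exceptional divisor. Let $A$ be a very ample multiple
of this divisor such that $W$ lies in the space
$H^0(\overline U,A)\subset R$.

Call an element of this space {\it generic} if its zero divisor, as a
section, is smooth, contains no boundary component, and has normal
crossings with the boundary. By Bertini's theorem, the generic elements
form a non-empty open cone. Let $V$ be one of them. Then $W+p^mV$ is
generic for all but finitely many~$m$. By the first part of
Lemma~\ref{lem:perturb}, we may thus assume that $W$ itself is generic.
In the same way, $1+p^mW$ is then generic for large~$m$. We choose $m$
so large that, in addition, the second part of Lemma~\ref{lem:perturb}
applies and $p^m$ exceeds all multiplicities of~$A$.

Let $X_0=\Spec R_m[v]$, a cyclic \'etale cover of $U_m=\Spec R_m$, and
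let $X$ be a smooth projective compactification of~$X_0$. The module
$N_m(R,W)$ is a direct summand of $H^s_\dR(X_0)$. We claim that the
horizontal map
$$
H^s_\dR(X)\to H^s_\dR(X_0)\to N_m(R,W)
$$
is onto. We may check this in Betti cohomology, after embedding $\Q(z)$
in~$\mathbb C$. The summand is then $H^s(U_m,\mathbb L)$ for a local
system $\mathbb L$ of rank one. The divisor of the function $1+p^mW$ is
$Z-A$ with $Z$ smooth, and none of its multiplicities is divisible
by~$p^m$. Hence $\mathbb L$ has non-trivial monodromy around every
component of the normal crossings divisor $\overline U\setminus U_m$.
By the K\"unneth formula, its cohomology vanishes near each boundary
point. Therefore $H^s_c(U_m,\mathbb L)\to H^s(U_m,\mathbb L)$ is an
isomorphism. Since $H_c^s(X_0)\to H^s(X_0)$ factors through $H^s(X)$,
the claim follows.
\end{proof}

\section{Frobenius structures}
\label{sec:Frob}

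In this section, $M$ is a finite direct sum of modules
$H^s_\dR(X/\Q(z))_E$ with $X$ smooth and projective, and $\mathbb V$ is
the corresponding direct sum of the Galois representations
$H^s_{\text{\'et}}(X_{\overline E},\Q_p)$. We use three published
results. For the period rings of fields with imperfect residue field,
see \cite{Br} and \cite[Secs.~3, 4]{Oh}.

\smallskip
(I) {\it The representation $\mathbb V$ is de Rham, and
$D_\dR(\mathbb V)\cong M$ as modules with connection.} This is the
relative comparison theorem for smooth proper morphisms
\cite[Theorems~1.10 and~8.8]{Sch}. One applies it to a smooth
projective model of $X$ over an open subset of the $z$-line, and
evaluates it at the Gauss point, whose completed residue field is~$E$.

(II) {\it A de Rham representation over a complete discretely valued
field of mixed characteristic becomes semistable over a finite
extension~$L$.} This is the $p$-adic monodromy theorem for imperfect
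residue fields, due to Morita \cite[Cor.~1.2]{Mo} and Ohkubo
\cite[Main Theorem]{Oh}. Semistability persists over finite extensions
of~$L$, and it has the following consequence. Let $L_0\subset L$ be the
fraction field of a Cohen ring of the residue field, and let $\ph_0$ be
a Frobenius lift on~$L_0$. Then
$D_\dR(\mathbb V)_L=D_{\mathrm{st}}\otimes_{L_0}L$ as modules with
connection, where $D_{\mathrm{st}}$ carries a $\ph_0$-semilinear map
which has an invertible matrix and commutes with the connection.

(III) {\it For each finite extension $L/E$ there is a finite extension
$K/\Q_p$ whose uniformiser is also a uniformiser of $LK$.} This is
Epp's theorem \cite{Epp}; see also \cite[Sec.~1.2]{Oh}.

\begin{lemma}\label{lem:Frob}
There are a finite extension $K/\Q_p$ with uniformiser $\pi$ and
residue field $\F_q$, a finite extension $L/E$ containing $K$, and a
compositum $\cL$ of $L$ and $\cE$, with the following properties.
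\begin{enumerate}
\item The fields $L$ and $\cL$ have uniformiser $\pi$. The residue field
of $\cL$ has the form $\F_q((t))$, and the field of constants of $\cL$
is~$K$.
\item There is a continuous $K$-algebra endomorphism $\ph$ of $\cL$
which preserves $L$ and lifts the $q$-th power map. It satisfies
$\ph(f)'=\ph(z)'\ph(f')$.
\item There is a $\ph$-semilinear map $\Fr$ of $M_L$, with invertible
matrix, such that $\nabla\Fr=\ph(z)'\,\Fr\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (I)--(III), we may choose $K\subset L$ with a common uniformiser
such that $\mathbb V$ is semistable over~$L$. The residue field $k_L$
of $L$ is a finite, possibly inseparable, extension of $\F_p(z)$. After
an unramified extension of $K$ and $L$, some place of $k_L$ above $z=0$
has residue field~$\F_q$. Let $t\in k_L$ be a uniformiser at this
place.

Let $\cO_L$ be the valuation ring of~$L$. Modulo $\pi$, the ring
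$\cO_L\otimes_{\cO_E}\cO$ is $k_L\otimes_{\F_p(z)}\F_p((z))$, the
product of the completions of $k_L$ above $z=0$. The ring is therefore
a product of complete discrete valuation rings with uniformiser~$\pi$.
We let $\cO_\cL$ be the factor belonging to our place, and $\cL$ its
fraction field. The constants of $\cE$ are $\Q_p$, so those of $\cL$
form a finite extension of~$K$. This extension has uniformiser $\pi$
and residue field $\F_q$, and hence equals~$K$. This proves~(1).

Let $q=p^a$, and let $K_0$ be the maximal unramified subfield of~$K$.
Then $L=L_0\otimes_{K_0}K$, and we put $\ph=\ph_0^a\otimes1$ on~$L$.
The $a$-th power of the Frobenius of $D_{\mathrm{st}}$, extended
$K$-linearly, gives~(3). The element $t$ is a $p$-basis of both $k_L$
and $\F_q((t))$. Consequently, $\cO_\cL$ is $\pi$-adically formally
\'etale over $\cO_L$, and $\ph$ extends to a lift of the $q$-th power
map on~$\cL$. The chain rule in (2) holds because the continuous
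differentials of $\cL$ are spanned by~$dz$.
\end{proof}

Christol's argument lets Frobenius act on the solutions of a
differential equation. Since the numerator and the denominator of an
integral quotient need not lie in~$\cE$, we let it act on subspaces
instead.

\begin{proposition}\label{prop:sub}
Every $\nabla$-stable subspace of $M_\cE$ is defined over a residually
algebraic subfield of~$\cE$.
\end{proposition}

\begin{proof}
Let $\kappa$ be an algebraic closure of $\F_q((t))$, and let $\kappa_0$
be the algebraic closure of $\F_p(z)$ in~$\kappa$. Writing
$\mathrm W$ for Witt vectors, we put
$$
\cW=\mathrm W(\kappa)\otimes_{\mathrm W(\F_q)}K,\qquad
\cW_0=\mathrm W(\kappa_0)\otimes_{\mathrm W(\F_q)}K.
$$
The completed direct limit of $\cO_\cL$ under $\ph$ is a complete
discrete valuation ring with uniformiser $\pi$ and perfect residue
field. This gives an isometric embedding $\cL\subset\cW$ under which
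$\ph$ becomes the canonical lift of the $q$-th power map. The group
$G=\Aut(\kappa/k_L)$ acts isometrically on $\cW$ and commutes
with~$\ph$. The same construction applies to $L$ and the perfect
closure of $k_L$. Thus $L\subset\cW_0$, and $G$ fixes~$L$. The field
$B=\cE\cap\cW_0$ is residually algebraic.

Exterior powers of $M$ inherit Property~(3) of Lemma~\ref{lem:Frob}.
Using Pl\"ucker coordinates, it therefore suffices to show the
following for any $M$ with this property: if $\ell\subset M_\cL$ is a
$\nabla$-stable line, then $\ell_\cW$ is defined over~$\cW_0$.

The line $\ell_i$ spanned by $\Fr^i\ell$ is again $\nabla$-stable. By
the Jordan--H\"older theorem, there are $i\ge0$ and $e\ge1$ such that
$\ell_i\cong\ell_{i+e}$ as differential modules. The map $\Fr$ is
bijective on both $M_\cW$ and $M_{\cW_0}$, so we may replace $\ell$
by~$\ell_i$. Let $x$ span $\ell$, and write $\nabla x=ux$. Then there
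is $c\in\cL^\times$ such that $\Psi=c\Fr^e$ satisfies
$\nabla\Psi x=u\Psi x$. Multiplying by a power of $\pi$, we make $c$ a
unit. The last equation says that
$$
c'/c+\ph^e(z)'\ph^e(u)=u.
$$
Hence $\Psi$ is an injective $K$-linear endomorphism of
$\{y\in M_\cL:\nabla y=uy\}$. This space has finite dimension over the
field of constants~$K$. Consequently, $P(\Psi)x=0$ for some polynomial
$P$ over $K$ with $P(0)\ne0$.

Since $\kappa$ is algebraically closed, successive approximation
provides a unit $b\in\cW$ with $\ph^e(b)=cb$. Then
$\Fr^e(by)=b\Psi y$ for all $y$, so $bx$ lies in
$$
Y=\{y\in M_\cW:P(\Fr^e)y=0\}.
$$
In the coordinates of $y,\Fr^ey,\Fr^{2e}y,\dots$, the equation defining
$Y$ becomes a linear system $\ph^e(\mathbf y)=A\mathbf y$ with an
invertible matrix $A$ over~$L$. As for any linear difference equation,
$Y$ has finite dimension over the fixed field of $\ph^e$, which is a
finite extension of~$K$. Bounded subsets of $Y$ are therefore finite
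modulo each power of~$\pi$.

The group $G$ preserves $Y$, so the orbit of $bx$ is finite modulo each
power of~$\pi$. Expand a coordinate of $bx$ as $\sum_j[a_j]\pi^j$ with
Teichm\"uller representatives. Each $a_j\in\kappa$ then has a finite
$G$-orbit, and so it is algebraic over~$k_L$. Thus $bx\in M_{\cW_0}$.
\end{proof}

\section{Multisums modulo prime powers}
\label{sec:main}

We are now in a position to prove our first main result.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and let $F(z)\in\Q[[z]]$ have $p$-integral
coefficients. Suppose that
\begin{equation}\label{eq:rel}
H_0+H_1F+\dots+H_dF^d=0,
\end{equation}
where $H_0,\dots,H_d\in\cP$ are not all zero. Then, for each $k\ge1$,
there is a series $G(z)\in\Z[[z]]$, algebraic over $\Q(z)$, such that
$$
F(z)=G(z)\quad\text{\em modulo }p^k.
$$
In particular, the coefficients of $F(z)$ are $p$-automatic
modulo~$p^k$.

This applies whenever $F(z)$ has $p$-integral coefficients and is the
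generating function of a multisum, a diagonal of a rational function,
or a rational expression in such series.
\end{theorem}

\begin{proof}
There are a finite direct sum $N$ of modules \eqref{eq:N}, a horizontal
map $\la\colon N\to\Q((z))$, and elements $n_i\in N$ with
$\la(n_i)=H_i$. The differential ring $\Q[z,F,F',\dots]$ lies in both
$\Q((z))$ and~$\cE$. Its fraction field $\mathcal F$ thus embeds in
both. Let $J$ be the kernel of the $\mathcal F$-linear extension
$N_{\mathcal F}\to\Q((z))$ of~$\la$. This subspace is $\nabla$-stable.
It contains $\sum_iF^in_i$, and it does not contain all the~$n_i$. The
same is then true of $J_\cE\subset N_\cE$.

By Proposition~\ref{prop:proj}, $N_E$ is a quotient of a module $M$ as
in Section~\ref{sec:Frob}. We apply Proposition~\ref{prop:sub} to the
preimage of $J_\cE$, and conclude that $J_\cE$ is defined over a
residually algebraic field~$B$. Hence there is a linear form $\rho$ on
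$N_\cE$, defined over $B$, which vanishes on $J_\cE$ but not on all
the~$n_i$. The equation $\sum_i\rho(n_i)F^i=0$ shows that $B(F)$ is a
finite extension of~$B$. It is therefore residually algebraic as well,
and Lemma~\ref{lem:approx} yields~$G$.

Automaticity now follows from the theorem on algebraic series
\cite{Ch1,DL} recalled in the Introduction. The last assertion is
Lemma~\ref{lem:period}.
\end{proof}

The theorem does not extend to all integer sequences satisfying a
linear recurrence with polynomial coefficients. It fails already for
first-order recurrences if the parameters are irrational.

\begin{proposition}\label{prop:sharp}
The numbers
$$
a_n=4^{-n}\binom{4n}{2n}\prod_{j=0}^{n-1}(j^2+j+2),
$$
which begin $1,3,35,924,45045,\dots$, are integers, and they are not
$2$-automatic modulo~$2$.
\end{proposition}

\begin{proof}
Let $\al\in\Z_2$ satisfy $\al^2+\al+2=0$. Then
$$
a_n=(-1)^n\,1\cdot3\cdots(4n-1)\binom{\al+n}{2n}.
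$$
So $a_n\in\Z_2\cap\Z[1/2]=\Z$. With $x=1+t$, we have
$$
(1+x)\sum_{n\ge0}\binom{\al+n}{2n}\left(\frac{t^2}{x}\right)^n
=x^{\al+1}+x^{-\al}
$$
in $\Z_2[[t]]$. For non-negative integers $\al$ this is a standard
identity for Chebyshev polynomials, and it extends to $\Z_2$ by
continuity. If $(a_n)$ were $2$-automatic modulo~$2$, then Christol's
theorem would make $(1+t)^\al$ algebraic over $\F_2(t)$. By a theorem
of Mend\`es France and van der Poorten \cite{MP}, this happens only for
rational~$\al$.
\end{proof}

\section{A method for formal Gaussian integrals}
\label{sec:method}

The series $G$ in Theorem~\ref{thm:main} depends on~$k$. We now
describe a class of quotients for which one basic series serves for
all~$k$. The tool is the classical fact that the $p$-th power of a
connection in characteristic~$p$ is a linear operator, its
$p$-curvature.

Let $x=(x_1,\dots,x_d)$ be variables, let $i\mapsto i^*$ be an
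involution of the indices without fixed points, and let $a_i=a_{i^*}$
be positive integers. We define a linear form on polynomials by
$$
\av{x^m}=\begin{cases}
\prod_{i<i^*}a_i^{m_i}m_i!,&\text{if $m_i=m_{i^*}$ for all $i$,}\\
0,&\text{otherwise.}
\end{cases}
$$
With $\de_i=a_i\,\pa/\pa x_{i^*}$, the operators $x_i-\de_i$ commute,
and $\av{(x_i-\de_i)g}=0$ for all~$g$. Let $P\in z\Q[z,x]$ be such that
\begin{equation}\label{eq:Q}
Q_i:=\de_iP\in\Z[z,x]\quad\text{for all }i.
\end{equation}
We put
$$
\La(g)=\frac{\av{ge^P}}{\av{e^P}}\in\Q[[z]],\qquad
T_i=e^{-P}\circ(x_i-\de_i)\circ e^P=x_i-Q_i-\de_i.
$$
The $T_i$ commute, and $\La\circ T_i=0$. In other words,
$\La(x_ig)=\La(Q_ig)+\La(\de_ig)$. Since $z$ divides $Q_i$, induction
on the exponent of $z$ and on the degree of $g$ shows that
$\La(\Z[x])\subset\Z[[z]]$. We extend $\La$ linearly to $\cO[x]$.

Modulo~$p$, we define
\begin{equation}\label{eq:psi}
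(X_i,\psi_i)=\begin{cases}
(x_i,\ x_i-Q_i),&\text{if }p\mid a_i,\\
(x_i^p,\ x_i^p-Q_i^p-\de_i^{p-1}Q_i),&\text{if }p\nmid a_i.
\end{cases}
\end{equation}
Multiplication by $\psi_i$ is the operator $T_i$ in the first case. In
the second case it is $T_i^p$, by Jacobson's formula
$(\pa+f)^p=\pa^p+f^p+\pa^{p-1}(f)$. In both cases, every multiple of
$\psi_i$ lies in the image of~$T_i$. Moreover, $\psi_i$ commutes with
all $T_j$, so that $\de_j\psi_i=0$. Hence $\psi_i$ is a polynomial in
$z,X_1,\dots,X_d$, and $\psi_i=X_i$ modulo~$z$.

By Hensel's lemma, the system $\psi_1=\dots=\psi_d=0$ has a unique
solution $X_i=\xi_i\in z\F_p[[z]]$. Its Jacobian
$\Delta=\det(\pa\psi_i/\pa X_j)(\xi)$ has constant term~$1$. In
particular, the $\xi_i$ are algebraic over $\F_p(z)$. Over any
coefficient ring containing the $\xi_i$, we write $\fa$ for the ideal
generated by $X_1-\xi_1,\dots,X_d-\xi_d$. A monomial in $x$ is called
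{\it reduced} if it is divisible by no~$X_i$. There are finitely many
reduced monomials, and they span the polynomial ring modulo~$\fa$.

\begin{proposition}\label{prop:Gauss}
Let $(\theta,D)$ be an admissible pair such that
\begin{enumerate}
\item[(a)] all $\xi_i$ and $1/\Delta$ lie in $\bR$;
\item[(b)] all reduced monomials lie in $\bR+\fa+\sum_iT_i\bR[x]$.
\end{enumerate}
Then $\La(g)\in\cR(\theta,D)$ for all $g\in\Z[z,x]$. Moreover, for each
algebraic $\theta\in\F_p[[z]]$ with
$\xi_1,\dots,\xi_d\in\F_p(z,\theta)$, there is a polynomial $D$ such
that these conditions hold.
\end{proposition}

\begin{proof}
We begin with the last claim. The quotient of $\F_p[[z]][x]$ by $\fa$
and the images of the $T_i$ is a finitely generated
$\F_p[[z]]$-module. Modulo~$z$ it is generated by~$1$, since the
relations $x_ig=\de_ig$ lower the degree. By Nakayama's lemma, it is
generated by~$1$. The corresponding quotient over $\F_p((z))$ is then
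spanned by~$1$, and hence so is the one over the subfield
$\F_p(z,\theta)$. Conditions (a) and (b) involve only finitely many
elements of this subfield, so a suitable $D$ exists.

We prove the first claim in three steps.

\smallskip
{\sc Step 1.} {\it An $\F_p[[z]]$-linear map
$\La'\colon\F_p[[z]][x]\to\F_p[[z]]$ with $\La'\circ T_i=0$ for all $i$
vanishes on~$\fa$.}
Indeed, $\La'$ vanishes on all multiples of the $\psi_i$, and
$\psi_i-(X_i-\xi_i)\in z\fa$. Thus $\La'(\fa)\subset z\La'(\fa)$, which
forces $\La'(\fa)=0$.

\smallskip
{\sc Step 2.} We lift $\xi_i$ to $\tilde\xi_i\in\cR$. The part of
$\tilde\xi_i$ with negative exponents lies in $p\cR$, so we may assume
that $\tilde\xi_i\in\Z_p[[z]]$. Put
$u_{i,k}=(X_i-\tilde\xi_i)^{p^{k+1}}$. We claim that
\begin{equation}\label{eq:cont}
\La(u_{i,k}\,g)=0\quad\text{modulo }p^k
\end{equation}
for all $g\in\cO[x]$. By linearity it suffices to consider
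$g\in\Z_p[[z]][x]$. The case $k=0$ is clear. Assume \eqref{eq:cont}
for~$k$, and let $\La'(g)$ be the reduction of
$p^{-k}\La(u_{i,k}g)$ modulo~$p$. We have
$$
u_{i,k}T_jg=T_j(u_{i,k}g)+(\de_ju_{i,k})\,g,
$$
and $\de_ju_{i,k}$ is divisible by~$p^{k+1}$. So $\La'\circ T_j=0$, and
$\La'$ vanishes on $\fa$ by Step~1. Since $u_{i,k+1}$ is divisible by
$u_{i,k}(X_i-\tilde\xi_i)$, this proves \eqref{eq:cont} for $k+1$.

\smallskip
{\sc Step 3.} Let $\mathfrak b$ be the ideal of $\bR[x]$ generated by
the~$\psi_i$. As $\Delta$ is a unit, Taylor expansion at $\xi$ gives
$\fa\subset\mathfrak b+\fa^2$. Hence $\fa\subset\mathfrak b+\fa^n$ for
all~$n$. For fixed $k$ and large $n$, the ideal $\fa^n$ lies in the
ideal generated by the $\bar u_{i,k}$. Together with (b), this shows
that
$$
\bR[x]=\bR+\sum_iT_i\bR[x]+\sum_i\bar u_{i,k}\bR[x].
$$
Lifting this identity and applying it $k$ times, we obtain
$$
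\cR[x]=\cR+\sum_iT_i\cR[x]+\sum_iu_{i,k}\cR[x]+p^k\cR[x].
$$
Now we apply $\La$ and use $\La(1)=1$ and \eqref{eq:cont}. It follows
that $\La(g)\in\cR+p^k\cO$ for all~$k$. Since $\cR$ is closed, the
proof is complete.
\end{proof}

\section{Subgroup numbers}
\label{sec:groups}

For a finitely generated group $\Ga$, let
$S_\Ga(z)=\sum_{n\ge1}s_n(\Ga)z^n$. The exponential formula gives
\begin{equation}\label{eq:Dey}
S_\Ga(z)=\frac{zH'(z)}{H(z)},\qquad
H(z)=\sum_{n\ge0}|\Hom(\Ga,\mathfrak S_n)|\frac{z^n}{n!}
=\sum_U\frac{z^{|U|}}{|\Aut U|},
\end{equation}
where $U$ runs through the isomorphism classes of finite $\Ga$-sets.

\begin{theorem}\label{thm:groups}
Let $\Ga$ be a finitely generated virtually free group, and let $p$ be
any prime. Then $S_\Ga(z)$ admits a basic series at~$p$. More
precisely, there is an admissible pair $(\theta,D)$ such that, for
every lift $\Theta\in\Z[[z]]$ of $\theta$ and every $k\ge1$, the series
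$S_\Ga(z)$ is congruent modulo~$p^k$ to a polynomial in $\Theta(z)$
with coefficients in $\Z[z,1/D(z)]$.
\end{theorem}

\begin{proof}
By \cite{KPS}, $\Ga$ is the fundamental group of a finite connected
graph of finite groups $G_v$ and~$G_e$. Attaching new leaves with
trivial vertex and edge groups does not change $\Ga$, so we may assume
that the number $\nu$ of vertices is a power of~$p$. By Bass--Serre
theory \cite{Se}, a $\Ga$-set amounts to a family of $G_v$-sets $U_v$,
together with a $G_e$-isomorphism $U_v\to U_w$ for each edge $e$ joining
$v$ and~$w$. We count these families by a Gaussian integral, in the
manner familiar from Feynman diagrams.

We introduce a variable $x_{e,Z}$ for each oriented edge $e$ and each
isomorphism class $Z$ of transitive $G_e$-sets. The involution reverses
the edge, and $a_{e,Z}=|\Aut Z|$. If $Y$ is a transitive $G_v$-set and
$e$ starts at $v$, let $m(e,Z,Y)$ be the number of $G_e$-orbits of type
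$Z$ in~$Y$. We put $x^Y=\prod_{e,Z}x_{e,Z}^{m(e,Z,Y)}$ and
$$
P=\sum_vP_v,\qquad P_v=\sum_Y\frac{z^{|Y|}x^Y}{|\Aut Y|},
$$
where $Y$ runs through the isomorphism classes of transitive
$G_v$-sets.

The series $e^P$ enumerates the families $(U_v)$ up to isomorphism,
with weights $1/\prod_v|\Aut U_v|$. The form $\av{\cdot}$ multiplies
each term by the number of choices for the edge isomorphisms, because a
union of $m$ copies of $Z$ has $|\Aut Z|^mm!$ automorphisms. In a
non-zero term, all $U_v$ have the same size. Hence
$\av{e^P}=H(z^\nu)$. Marking the size of $U_{v_0}$ at one fixed vertex
$v_0$, we obtain from \eqref{eq:Dey} that
\begin{equation}\label{eq:SLa}
S_\Ga(z^\nu)=\La(z\,\pa_zP_{v_0}).
\end{equation}

The group $\Aut Y$ acts freely on $Y$, so $z\,\pa_zP_{v_0}$ has integer
coefficients. It also acts freely on the set of $G_e$-embeddings
$Z\to Y$, which has $|\Aut Z|\,m(e,Z,Y)$ elements. This is
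Condition~\eqref{eq:Q}. Let $\theta\in\F_p[[z]]$ generate the finite
separable extension $\F_p(z,\xi)/\F_p(z)$.
Proposition~\ref{prop:Gauss} gives $S_\Ga(z^\nu)\in\cR(\theta,D)$ for
a suitable~$D$. As $\nu$ is a power of $p$, Parts (3) and (2) of
Lemma~\ref{lem:R} finish the proof.
\end{proof}

\begin{remark}
Some hypothesis on $\Ga$ is needed. The number $s_n(\Z^2)$ is the sum
of the divisors of~$n$. It is odd exactly when $n$ is a square or twice
a square, and this set is not $2$-automatic.
\end{remark}

\section{Further applications}
\label{sec:appl}

\subsection{Hecke groups and their lifts modulo powers of $2$}

Let $q=2^h+1$ be a Fermat prime, and let
$\Ga_m(q)=C_{2m}*_{C_m}C_{qm}$. Thus $\Ga_1(q)$ is the Hecke group
$C_2*C_q$, and $\Ga_2(3)=SL_2(\Z)$. We use the basic series
$$
\Phi_h(z)=\sum_{n\ge0}z^{2^{nh}/(q-2)}
$$
(cf.\ \cite{KKM}). The case $m=1$ of the next theorem gives the
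extension from $q=5$ to all Fermat primes conjectured there.

\begin{theorem}\label{thm:Hecke}
We have $S_{\Ga_m(q)}(z)=\sum_{d\mid m}S_d(z^d)$ with series
$S_d\in\Z[[z]]$ which, modulo any given power of $2$, have the following
form. If $q\mid d$, then $S_d(z)$ is a polynomial in~$z$. If
$q\nmid d$, then $S_d(z)$ is a polynomial in $\Phi_h(z)$ whose
coefficients are Laurent polynomials in $z^{1/(q-2)}$ over~$\Z$.
\end{theorem}

\begin{proof}
We use the graph with one edge, so that $\nu=p=2$. There is one
transitive $C_m$-set of each size $d\mid m$, and it contributes a pair
of variables $x,y$ with $a=d$. The polynomial $P$ is the sum over $d$
of the blocks
$$
\frac1d\left(\ep wx+\frac{w^2x^2}{2}+\eta wy+\frac{w^qy^q}{q}\right),
\qquad w=z^d.
$$
Here, $\ep=1$ if $d$ is odd, $\eta=1$ if $q\nmid d$, and these numbers
are $0$ otherwise. Different blocks have no variables in common. Hence
\eqref{eq:SLa} gives the stated decomposition, with
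$S_d(w^2)=\La(\ep wx+w^2x^2)$ computed in a single block. The operators
of this block are
$$
T_x=x-\eta w-w^qy^{q-1}-d\,\pa_y,\qquad
T_y=y-\ep w-w^2x-d\,\pa_x.
$$
Put $(X,Y,v)=(x^2,y^2,w^2)$ if $d$ is odd, and $(X,Y,v)=(x,y,w)$ if $d$
is even. In both cases, \eqref{eq:psi} becomes
$$
\psi_x=X+\eta v+v^qY^{q-1},\qquad\psi_y=Y+v^2X.
$$
The Jacobian is~$1$. If $d$ is even, the only reduced monomial is~$1$.
If $d$ is odd, the relations $T_x(1)$, $T_y(1)$ and $T_x(y)$
successively reduce $x$, $y$ and $xy$ to scalars modulo~$\fa$, without
any division. So Condition~(b) of Proposition~\ref{prop:Gauss} holds as
soon as $\bR$ contains the solution~$\xi$.

If $\eta=0$, then $\xi=0$, and we may take $(\theta,D)=(0,w)$. If
$\eta=1$, we substitute $w=u^{q-2}$ and use $u$ as the series variable.
The series $\theta(u)=\sum_{n\ge0}u^{2^{nh}}$ has minimal polynomial
$t^{2^h}+t+u$ over $\F_2(u)$, so $(\theta,u)$ is admissible. We have
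$v=r^{q-2}$ with $r=u$ or $r=u^2$. Elimination of $Y$ gives
$X=v+v^{3q-2}X^{q-1}$, whose solution is
$$
X=r^{2-3q}\big(\theta(r)+r\big)^4.
$$
This lies in $\F_2[u^{\pm1},\theta]$, since $\theta(u^2)=\theta(u)^2$.
Proposition~\ref{prop:Gauss} and Lemma~\ref{lem:R} now give the result.
\end{proof}

Since $\Phi_1(z^2)=\Phi_1(z)-z$, it follows that $S_{SL_2(\Z)}(z)$ is,
modulo every power of~$2$, a polynomial in
$\Phi_1(z)=\sum_{n\ge0}z^{2^n}$ with Laurent polynomial coefficients.

\begin{remark}
Theorem~\ref{thm:Hecke} gives the same conclusion for $\Ga_3(3)$. This
contradicts a statement in the introduction of \cite{KKM}, based on a
computer calculation, that no such expression exists modulo~$16$. We
therefore record a separate check. With $t=z^9$, the relations
$\La\circ T_x=\La\circ T_y=0$ for $d=3$ lead to
$$
S_{\Ga_3(3)}(z)-S_{PSL_2(\Z)}(z)=(1-t)\mu(t)-4
=10t+84t^2+558t^3+4924t^4+\cdots,
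$$
where $9t^3\mu'+t^2(1-t)\mu^2+(10t^2+3t-1)\mu+2t+4=0$. The resulting
recurrence for the coefficients of $\mu$ terminates modulo~$16$, and
the difference above equals
$$
10t+4t^2+14t^3+12t^4+12t^5+4t^6+12t^7+8t^9\quad\text{modulo }16.
$$
\end{remark}

\subsection{Differential equations with a unique solution}

The method of \cite[Sec.~3]{KM} starts from an algebraic differential
equation whose solution is unique modulo each power of the prime, and
from a basic series chosen in advance. It is not guaranteed to succeed.
We show that a suitable basic series always exists.

\begin{theorem}\label{thm:ADE}
Let $F\in\Z[[z]]$ satisfy $A(z,F,F',\dots,F^{(r)})=0$, where $A$ is a
polynomial with integer coefficients. Suppose that, modulo~$p^2$, this
equation has no other power series solution. Then $\bar F$ is algebraic
over $\F_p(z)$, and $F\in\cR(\bar F,D)$ for a suitable~$D$. In
particular, $F$ admits a basic series at~$p$.
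\end{theorem}

\begin{proof}
Let $\cD$ be the linearisation of the equation at $F$, reduced
modulo~$p$. It is an $\F_p((z^p))$-linear endomorphism of $\F_p((z))$.
If it had a non-zero kernel, this kernel would contain a non-zero power
series $\bar g$, and $F+pg$ would be a second solution modulo~$p^2$.
Hence $\det\cD\ne0$.

We write $\bar F=\sum_{i=0}^{p-1}z^iF_i$ with $F_i\in\F_p((z^p))$. As
$F_i'=0$, the equation modulo~$p$ becomes a system of $p$ polynomial
equations over $\F_p[z^p]$ for $F_0,\dots,F_{p-1}$. Its Jacobian is
$\det\cD$. So the $F_i$ are algebraic, and therefore $\bar F$ is
algebraic.

The projection onto $z^i\F_p((z^p))$ is a polynomial in $z\,d/dz$.
Thus it preserves $\bR$ for every admissible pair $(\bar F,D)$, and the
matrix of $\cD$ has entries in~$\bR$. We choose $D$ so that $\det\cD$
is a unit of~$\bR$. By Cramer's rule, $\cD^{-1}$ then preserves~$\bR$.

Suppose that $F=G+p^kg$ with $G\in\cR$ and $g\in\cO$, as is the case for
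$k=1$. Taylor expansion gives
$$
A(z,G,\dots,G^{(r)})+p^k\cD g=0\quad\text{modulo }p^{k+1}.
$$
By Lemma~\ref{lem:R}(1), the first term lies in $p^k\cR$. Hence
$\cD\bar g\in\bR$, and so $\bar g\in\bR$. It follows that
$F\in\cR+p^{k+1}\cO$. By induction, $F\in\cR$.
\end{proof}

For instance, the equation $z^2M^2+(z-1)M+1=0$ for the Motzkin
generating function determines its coefficients recursively over any
ring. So Theorem~\ref{thm:ADE} applies to it at every prime.

\end{document}
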